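\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{definition}{section}
\newtheorem*{problem}{Problem}
\newtheorem*{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\DD}{{\mathcal D}_0}
\newcommand{\G}{{\mathcal G}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Convergence of the Bergman kernel]{Necessary and sufficient conditions for convergence of the Bergman kernel on Riemannian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize, in terms of capacities, the Cheeger-Gromov convergent sequences of surfaces $M_j\to M$ whose Bergman kernels converge. A uniform isoperimetric inequality with nondecreasing profile $\Phi(v)=O(v)$ forces convergence exactly when $\int^\infty\Phi^{-2}<\infty$. For compact $M_j$, convergence is equivalent to a uniform lower bound for the Cheeger constants after a conformal change of the metrics. The kernels converge along every sequence with limit $M$ exactly when $M$ has no nonconstant harmonic function of finite Dirichlet integral.
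\end{abstract}

\maketitle

\section{Introduction}

All surfaces in this paper are smooth, connected and oriented. A Riemannian metric $ds^2$ on a surface $M$ determines a complex structure, whose charts are the isothermal coordinates. It therefore determines the Hilbert space ${\mathcal H}(M)$ of holomorphic differentials $h$ with $\|h\|^2=\frac{\sqrt{-1}}2\int_M h\wedge\bar h<\infty$, and the Bergman kernel
$$
K_M=\sum_k h_k\wedge\overline{h_k},
$$
where $\{h_k\}$ is an orthonormal basis of ${\mathcal H}(M)$. The kernel depends on the whole surface, so it need not be continuous under the following local notion of convergence.

\begin{definition}[cf. \cite{Gromov}, \cite{Chen}]
Complete Riemannian surfaces $(M_j,ds_j^2)$ converge to a complete Riemannian surface $(M,ds^2)$ in the sense of Cheeger-Gromov if there are precompact open sets $\Omega_j$ exhausting $M$ and orientation preserving embeddings $\phi_j:\Omega_j\to M_j$ such that $\phi_j^*(ds_j^2)\to ds^2$ in $C^\infty_{\rm loc}(M)$.
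\end{definition}

We identify $\Omega_j$ with its image, so that a compact subset of $M$ lies in $M_j$ for all large $j$. We write $K_{M_j}\to K_M$ if $\phi_j^*K_{M_j}\to K_M$ in $C^\infty_{\rm loc}(M)$. Throughout, $\{M_j\}$ is such a sequence and $M$ is {\it noncompact}. B.-Y. Chen raised the following

\begin{problem}[cf. \cite{Chen}, Problem 1]
For which convergent sequences does $K_{M_j}\to K_M$ hold?
\end{problem}

His sufficient conditions are isoperimetric. By a {\it regular set} in a surface $X$ we mean a compact two-dimensional submanifold $\Omega$ with smooth boundary, possibly disconnected. Let $|\cdot|$ denote length or area, and put
$$
v(\Omega)=\min\{|\Omega|,|X\setminus\Omega|\}.
$$
For $2\le\nu\le\infty$, let $I_\nu(X)$ be the infimum over regular sets of $|\partial\Omega|/|\Omega|^{1-1/\nu}$ if $X$ is noncompact, and of $|\partial\Omega|/v(\Omega)^{1-1/\nu}$ if $X$ is compact. Thus $I_\infty$ is the Cheeger constant. The main theorem of \cite{Chen} gives $K_{M_j}\to K_M$ in three cases:
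\begin{enumerate}
\item[(i)] $\inf_j I_\infty(M_j)>0$;
\item[(ii)] the $M_j$ are noncompact and $\inf_j I_\nu(M_j)>0$ for some $2<\nu<\infty$;
\item[(iii)] the $M_j$ are compact and $\inf_j I_2(M_j)|M_j|^{-1/2}>0$.
\end{enumerate}
The other results known to us concern towers of coverings. Following Kazhdan, convergence for towers was studied by Rhodes \cite{Rhodes}, Chen-Fu \cite{ChenFu}, Baik-Shokrieh-Wu \cite{BSW} and Yoo-Yum \cite{YooYum}, and Ohsawa \cite{Ohsawa} found a tower for which it fails.

We answer the Problem in terms of capacities. Put $D(u)=\int_X|du|^2$. For disjoint nonempty regular sets $A,B\subset X$, define
\begin{align*}
\capa_X(A)&=\inf\{D(u):u\in C_0^\infty(X),\ u\ge1\text{ on }A\},\\
\capa_X(A,B)&=\inf\{D(u):u\in C_0^\infty(X)+\R,\ u\ge1\text{ on }A,\ u\le0\text{ on }B\}.
\end{align*}
Their reciprocals are the extremal distances from $A$ to infinity and from $A$ to $B$, where infinity counts as a single point. We agree that $1/0=\infty$.

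\begin{theorem}\label{th:criterion}
The following are equivalent, where $A,B$ range over disjoint nonempty regular sets in $M$:
\begin{enumerate}
\item $K_{M_j}\to K_M$.
\item $\capa_{M_j}(A,B)\to\capa_M(A,B)$ for all $A,B$.
\item For all $A,B$,
$$
\limsup_{j\to\infty}\frac1{\capa_{M_j}(A,B)}\le\frac1{\capa_M(A)}+\frac1{\capa_M(B)}.
$$
\item For every $C>0$ there is $T>0$ such that $\liminf_j\capa_{M_j}(A,B)\ge C$ whenever $\capa_M(A)\ge T$ and $\capa_M(B)\ge T$.
\end{enumerate}
\end{theorem}

Condition (4) says that two sets which are extremally close to infinity in $M$ must be extremally close to each other in $M_j$. The length-area method estimates such distances, and it leads to the exact range of isoperimetric inequalities which imply convergence.

\begin{theorem}\label{th:isoper}
Let $\Phi$ be a positive nondecreasing function on $[1,\infty)$. Consider the condition that, for some $c>0$ and all $j$,
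\begin{equation}\label{eq:isoper}
|\partial\Omega|\ge c\,\Phi(v(\Omega))\quad\text{for all regular sets }\Omega\subset M_j\text{ with }v(\Omega)\ge1.
\end{equation}
\begin{enumerate}
\item If $\int_1^\infty\Phi(v)^{-2}dv<\infty$, then \eqref{eq:isoper} implies $K_{M_j}\to K_M$.
\item If $\int_1^\infty\Phi(v)^{-2}dv=\infty$ and $\Phi(v)=O(v)$, then there is a convergent sequence which satisfies \eqref{eq:isoper}, but $K_{M_j}\nrightarrow K_M$. The $M_j$ have curvature $-1$ and can be taken all compact or all noncompact. They also satisfy $|\partial\Omega|\ge c\,v(\Omega)^{1/2}$ for $v(\Omega)\le1$.
\end{enumerate}
\end{theorem}

For instance, $\Phi(v)=\sqrt v\,\log^a(1+v)$ with $a\ge0$ forces convergence exactly when $a>1/2$. Taking $\Phi(v)=v^{1-1/\nu}$, we get

\begin{corollary}\label{cor:nu}
If $\inf_jI_\nu(M_j)>0$ for some $2<\nu\le\infty$, then $K_{M_j}\to K_M$, whether or not the $M_j$ are compact. For $\nu=2$ this fails in both cases.
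\end{corollary}

This contains (i)--(iii), since (iii) implies (i). Isoperimetric constants are not conformally invariant, so no lower bound for them can be necessary as it stands. For compact surfaces this is the only obstruction: condition (i) has a converse.

\begin{theorem}\label{th:converse}
Suppose that the $M_j$ are compact. Then $K_{M_j}\to K_M$ if and only if there are conformal metrics $d\tilde s_j^2$ on $M_j$ and a complete conformal metric $d\tilde s^2$ on $M$ such that $\phi_j^*(d\tilde s_j^2)\to d\tilde s^2$ in $C^\infty_{\rm loc}(M)$ and
$$
\inf_jI_\infty(M_j,d\tilde s_j^2)>0.
$$
\end{theorem}

\begin{remark}
Compactness cannot be dropped. The kernels of the constant sequence $M_j={\mathbb C}$ converge, but every conformal metric on ${\mathbb C}$ has $I_\infty=0$.
\end{remark}

Finally, we determine the limits for which no hypothesis on $M_j$ is needed. Recall that $M\in O_{HD}$ if every harmonic function on $M$ with finite Dirichlet integral is constant.

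\begin{theorem}\label{th:OHD}
We have $K_{M_j}\to K_M$ for every sequence converging to $M$ if and only if $M\in O_{HD}$. If $M\notin O_{HD}$, then convergence fails along a sequence of compact surfaces.
\end{theorem}

Our approach has a model in the theory of electrical networks. Kasue \cite{Kasue} studied limits of energy forms of finite networks and their relation to harmonic functions of finite energy. Benjamini-Lyons-Peres-Schramm \cite{BLPS} showed that the free and wired spanning forests agree exactly on networks of class $O_{HD}$, which is a discrete counterpart of Theorem \ref{th:OHD}. The integral in Theorem \ref{th:isoper} is the one in the isoperimetric test for nonparabolicity (see \cite{Grigoryan}, \cite{Mazya}). On a single nonparabolic manifold, conformal metrics with a linear isoperimetric inequality were constructed by Zorich and Kesel'man \cite{ZK}, \cite{Keselman}.

In \S2 we collect the potential theory that we need. In \S3 we translate convergence of the kernels into a statement about real functions. Theorems \ref{th:criterion} and \ref{th:OHD} are proved in \S4, Theorem \ref{th:isoper} in \S\S5--6, and Theorem \ref{th:converse} in \S\S7--8. Some complements are given in \S9.

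\section{Basic facts from potential theory}

Let $X$ be a Riemannian surface and $L^2(X)$ the Hilbert space of real square-integrable $1$-forms. Its norm and the Hodge operator $*$ are conformally invariant. Let $\Gamma_0(X)$ be the closure of $dC_0^\infty(X)$, and $H(X)$ the subspace of closed and coclosed forms. We have the orthogonal decomposition
\begin{equation}\label{eq:Hodge}
L^2(X)=H(X)\oplus\Gamma_0(X)\oplus *\Gamma_0(X)
\end{equation}
(cf. \cite{AhlforsSario}, Chapter V). Put
$$
\DD(X)=\{u\in W^{1,2}_{\rm loc}(X):du\in\Gamma_0(X)\}.
$$
This space contains the constants and the compactly supported $W^{1,2}$ functions. By the Poincar\'e inequality on connected regular sets, $\Gamma_0(X)=d\DD(X)$. Moreover, for each $u\in\DD(X)$ there are $u_n\in C_0^\infty(X)+\R$ with $u_n\to u$ in $L^2_{\rm loc}$ and $D(u_n-u)\to0$.

\begin{lemma}\label{lm:cap}
Let $A,B\subset X$ be disjoint nonempty regular sets.
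\begin{enumerate}
\item If $u\in\DD(X)$, $u\ge1$ a.e. on $A$ and $u\le0$ a.e. on $B$, then $D(u)\ge\capa_X(A,B)$.
\item If $X$ is noncompact, then $\capa_X(A,B)^{-1}\le\capa_X(A)^{-1}+\capa_X(B)^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $u_n$ as above, and $\chi\in C_0^\infty(X)$ equal to $1$ on $A\cup B$. The functions $u_n+\chi(u-u_n)$ are constant near infinity and agree with $u$ on $A\cup B$, and their Dirichlet integrals tend to $D(u)$. Truncate them at the levels $0$ and $1$. Since $A$ and $B$ have smooth boundaries, the truncations can be approximated in Dirichlet norm by smooth admissible functions.

(2) Truncate an admissible function $u$ so that $0\le u\le1$, and let $c$ be its value near infinity. Then $(u-c)^+$ and $(u-c)^-$ are compactly supported Lipschitz functions, whence
$$
D(u)\ge(1-c)^2\capa_X(A)+c^2\capa_X(B).
$$
Now minimize the right side over $c$.
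\end{proof}

\begin{lemma}\label{lm:levels}
Let $M$ be complete and noncompact. Let $u$ be smooth, with $D(u)<\infty$ and $u\notin\DD(M)$. Then there are $a<b$ and regular sets $A_n\subset\{u>b\}$, $B_n\subset\{u<a\}$ whose areas and capacities all tend to infinity.
\end{lemma}

\begin{proof}
Call an open set $U$ {\it small} if there are compactly supported Lipschitz functions $0\le\chi_n\le1$ on $M$ with $\chi_n\to1$ pointwise on $U$ and $\sup_n\int_U|d\chi_n|^2<\infty$. Open subsets of small sets are small. If $U$ has finite area, then it is small, for by completeness we may use cut-off functions of the distance. If the regular subsets of $U$ have bounded capacities, then $U$ is small too. Thus it suffices to find $a<b$ such that neither $\{u>b\}$ nor $\{u<a\}$ is small, and to exhaust these two sets.

Suppose that $f$ is bounded and locally Lipschitz, has $D(f)<\infty$, and vanishes outside a small set. Then $d(\chi_nf)$ is bounded in $L^2(M)$ and converges weakly to $df$. Hence $f\in\DD(M)$.

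The truncations of $u$ at the levels $\pm N$ converge to $u$ in Dirichlet norm, so one of them, say $\hat u$, is not in $\DD(M)$. Put
\begin{align*}
t_+&=\inf\{t:\{\hat u>t\}\text{ is small}\}\le N,\\
t_-&=\sup\{t:\{\hat u<t\}\text{ is small}\}\ge-N.
\end{align*}
If $t_+\le t_-$, take a real number $c\in[t_+,t_-]$. By the previous paragraph,
$$
(\hat u-c-\eps)^+-(c-\eps-\hat u)^+\in\DD(M)
$$
for all $\eps>0$. These functions tend to $\hat u-c$ in Dirichlet norm as $\eps\to0$, which is a contradiction. Hence $t_-<t_+$, and any $a,b$ with $t_-<a<b<t_+$ will do.
\end{proof}

\section{Limit functions and the Bergman kernel}

A subscript $j$ indicates that a quantity is computed on $M_j$. Suppose $u_j\in\DD(M_j)$ and $\sup_jD_j(u_j)<\infty$. By the Poincar\'e inequality, after adding constants, a subsequence converges weakly in $W^{1,2}_{\rm loc}(M)$. We call any weak limit $u$ of a subsequence of such a sequence a {\it limit function}. Along that subsequence,
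$$
D(u)\le\liminf D_j(u_j).
$$

\begin{proposition}\label{prop:key}
We have $K_{M_j}\to K_M$ if and only if every limit function belongs to $\DD(M)$. If $K_{M_j}\nrightarrow K_M$, then there is a limit function $u\notin\DD(M)$ for which $u$ and the $u_j$ are smooth and the subsequence converges in $C^\infty_{\rm loc}(M)$.
\end{proposition}

\begin{proof}
Let $\Pi$ and $P$ be the orthogonal projections of $L^2(M)$ onto $H(M)$ and $\Gamma_0(M)$, and define $\Pi_j,P_j$ likewise. Below, $\alpha$ is a smooth compactly supported $1$-form on $M$. We show that both conditions in the first assertion are equivalent to
\begin{equation}\label{eq:P}
\|P_j\alpha\|_j\to\|P\alpha\|\quad\text{for all }\alpha.
\end{equation}

{\it Step 1.} For $f\in C_0^\infty(M)$ we have
$$
\|P_j\alpha\|_j^2\ge2(\alpha,df)_j-D_j(f)\to2(\alpha,df)-D(f).
$$
Taking the supremum over $f$, we get
\begin{equation}\label{eq:lsc}
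\liminf_j\|P_j\alpha\|_j\ge\|P\alpha\|.
\end{equation}
Since $\|*_j\alpha-*\alpha\|_j\to0$, the decomposition \eqref{eq:Hodge} yields
$$
\|\Pi_j\alpha\|_j^2=\|\alpha\|^2-\|P_j\alpha\|_j^2-\|P_j(*\alpha)\|_j^2+o(1).
$$
Hence $\limsup_j\|\Pi_j\alpha\|_j\le\|\Pi\alpha\|$, and \eqref{eq:P} holds if and only if $\|\Pi_j\alpha\|_j\to\|\Pi\alpha\|$ for all $\alpha$.

{\it Step 2.} The operator $\Pi$ has the kernel $\Pi(x,y)=\sum_me_m(x)\otimes e_m(y)$, where $\{e_m\}$ is any orthonormal basis of $H(M)$. If $h_k=\alpha_k+\sqrt{-1}*\alpha_k$ is an orthonormal basis of ${\mathcal H}(M)$, then the forms $\alpha_k,*\alpha_k$ are such a basis. Thus
$$
\sqrt{-1}\,K_M(x)=\operatorname{tr}\Pi(x,x)\,dA,
$$
and similarly on $M_j$. Interior elliptic estimates bound each derivative of $\eta\in H(M_j)$ on a compact subset of $M$ by a constant times $\|\eta\|_j$, uniformly for large $j$. By the inequalities of Bessel and Cauchy-Schwarz, the kernels $\Pi_j(x,y)$ are therefore precompact in $C^\infty_{\rm loc}(M\times M)$. Let $\Pi'$ be any limit point.

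If \eqref{eq:P} holds, then the symmetric kernels $\Pi'$ and $\Pi$ have the same quadratic form. So $\Pi'=\Pi$, and $K_{M_j}\to K_M$. Conversely, suppose $K_{M_j}\to K_M$. The smooth kernel $\Pi-\Pi'$ is positive semidefinite by Step 1, and its trace vanishes on the diagonal. It is therefore zero. Hence $\Pi_j(x,y)\to\Pi(x,y)$, and \eqref{eq:P} follows from Step 1.

{\it Step 3.} Assume \eqref{eq:P}, and let $u$ be a limit of $u_j\in\DD(M_j)$ with $D_j(u_j)\le C^2$. Then
$$
|(\alpha,du)|=\lim|(P_j\alpha,du_j)_j|\le C\|P\alpha\|.
$$
By density this holds for all $\alpha\in L^2(M)$. Thus $du$ is orthogonal to the kernel of $P$, i.e., $u\in\DD(M)$.

Assume that \eqref{eq:P} fails. By \eqref{eq:lsc}, there are a form $\alpha$ and a subsequence with $\|P_j\alpha\|_j^2\to\lambda>\|P\alpha\|^2$. Write $P_j\alpha=du_j$ with $u_j\in\DD(M_j)$. Then $\Delta_ju_j=\operatorname{div}_j\alpha$. By elliptic estimates, after adding constants, a further subsequence converges in $C^\infty_{\rm loc}(M)$ to a function $u$. We have $D(u)\le\lambda$ and $(\alpha,du)=\lim(\alpha,du_j)_j=\lambda$. If $u\in\DD(M)$, then $\lambda=(P\alpha,du)\le\|P\alpha\|\sqrt\lambda$, a contradiction.
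\end{proof}

\begin{corollary}\label{cor:neck}
Suppose $K_{M_j}\nrightarrow K_M$. Then there are $C<\infty$ and pairs of disjoint regular sets $A_n,B_n\subset M$, whose areas and capacities in $M$ tend to infinity, such that
$$
\liminf_{j\to\infty}\capa_{M_j}(A_n,B_n)\le C\quad\text{for every }n.
$$
\end{corollary}

\begin{proof}
Take $u_j\to u$ from the last assertion of Proposition \ref{prop:key}, and apply Lemma \ref{lm:levels} to $u$. For fixed $n$ and large $j$ in the subsequence, we have $u_j>b$ on $A_n$ and $u_j<a$ on $B_n$. Lemma \ref{lm:cap} gives $\capa_{M_j}(A_n,B_n)\le(b-a)^{-2}D_j(u_j)$.
\end{proof}

\section{Proofs of Theorems \ref{th:criterion} and \ref{th:OHD}}

\begin{proof}[Proof of Theorem \ref{th:criterion}]
Assume (1). A function in $C_0^\infty(M)+\R$ extends by a constant to $M_j$ for large $j$. Hence $\limsup_j\capa_{M_j}(A,B)\le\capa_M(A,B)$. Next, take $u_j\in\DD(M_j)$ with $0\le u_j\le1$, $u_j=1$ on $A$, $u_j=0$ on $B$, and
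$$
D_j(u_j)\le\capa_{M_j}(A,B)+1/j.
$$
Every subsequence has a further subsequence which converges weakly to a limit function $u$, with $u=1$ on $A$ and $u=0$ on $B$. Proposition \ref{prop:key} gives $u\in\DD(M)$, so $D(u)\ge\capa_M(A,B)$ by Lemma \ref{lm:cap}. This proves (2).

Lemma \ref{lm:cap} shows that (2) implies (3), and (3) implies (4) with $T=2C$. Finally, (4) implies (1) by Corollary \ref{cor:neck}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:OHD}]
Let $M\in O_{HD}$ and let $u$ be a limit function. Write $P\,du=du_0$ with $u_0\in\DD(M)$. By Weyl's lemma $u-u_0$ is harmonic. It has finite Dirichlet integral, so it is constant. Thus $u\in\DD(M)$, and Proposition \ref{prop:key} applies.

Conversely, let $u$ be a nonconstant harmonic function with $D(u)<\infty$. Then $du\perp\Gamma_0(M)$, so $u\notin\DD(M)$. Exhaust $M$ by connected regular sets $U_j$ with analytic boundaries, each in the interior of the next. Let $M_j$ be the Schottky double of $U_j$, with a conformal metric equal to $ds^2$ on $U_{j-1}$. Then $M_j\to M$. The even extension of $u|_{U_j}$ is Lipschitz on $M_j$, with Dirichlet integral at most $2D(u)$. Hence $u$ is a limit function, and $K_{M_j}\nrightarrow K_M$.
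\end{proof}

\section{Proof of Theorem \ref{th:isoper} (1)}

The following is a two-sided form of a classical length-area estimate (compare \cite{Mazya}, Chapter 2).

\begin{lemma}\label{lm:lengtharea}
Suppose $|\partial\Omega|\ge\Phi(v(\Omega))$ for all regular sets $\Omega\subset X$ with $v(\Omega)\ge1$. If $A,B$ are disjoint regular sets of area at least $V\ge1$, then
$$
\frac1{\capa_X(A,B)}\le2\int_V^\infty\frac{dv}{\Phi(v)^2}.
$$
\end{lemma}

\begin{proof}
Let $u$ be admissible for $\capa_X(A,B)$. For $0<t<1$, put
$$
m(t)=\min\{|\{u<t\}|,|\{u>t\}|\}\ge V.
$$
There is $t_0\in[0,1]$ such that $m$ equals the first area on $(0,t_0)$ and the second on $(t_0,1)$. In particular, $m$ is monotone on each of these intervals.

Let $t\ne t_0$ be a regular value of $u$, different from its value near infinity. Then one of $\{u\le t\}$, $\{u\ge t\}$ is a regular set, so $|\{u=t\}|\ge\Phi(m(t))$. Put $e(t)=\int_{\{u=t\}}|du|$. Since $|m'(t)|=\int_{\{u=t\}}|du|^{-1}$, the Cauchy-Schwarz inequality gives $\Phi(m(t))^2\le e(t)|m'(t)|$. By Sard's theorem and the coarea formula,
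$$
1\le\int_0^1e(t)\,dt\int_0^1\frac{dt}{e(t)}\le D(u)\int_0^1\frac{|m'(t)|\,dt}{\Phi(m(t))^2}\le2D(u)\int_V^\infty\frac{dv}{\Phi(v)^2}.\qedhere
$$
\end{proof}

Now assume \eqref{eq:isoper} and $\int_1^\infty\Phi^{-2}<\infty$. If $A,B\subset M$ are disjoint regular sets of area greater than $V\ge1$, then the same is true in $M_j$ for large $j$. Hence
$$
\liminf_j\capa_{M_j}(A,B)\ge\frac{c^2}2\left(\int_V^\infty\frac{dv}{\Phi(v)^2}\right)^{-1}.
$$
The right side tends to infinity with $V$. By Corollary \ref{cor:neck}, $K_{M_j}\to K_M$.

\section{Proof of Theorem \ref{th:isoper} (2)}

We build the surfaces from graphs. The limit will have two nonparabolic ends, and these will remain at a definite extremal distance from each other in $M_j$.

Let $\Psi$ be a positive nondecreasing function on $[1/8,\infty)$ with $\int^\infty\Psi^{-2}=\infty$, to be specified later. Fix $j\ge1$. Put $m_0=1$, $V_n=m_0+\cdots+m_n$, and
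$$
m_{n+1}=\begin{cases}2m_n&\text{if }n<j\text{ or }m_n<\Psi(V_n),\\ m_n&\text{otherwise.}\end{cases}
$$

\begin{lemma}\label{lm:sequence}
For each $n$, either $V_n\le4m_n$ or $m_n\ge\Psi(V_n/2)$. Moreover, $\sum_n1/m_n=\infty$.
\end{lemma}

\begin{proof}
Suppose $V_n>4m_n$. Then there is a last index $r\le n$ with $m_r=m_{r-1}$. We have $V_n-V_{r-1}<2m_n<V_n/2$, so that $m_n\ge m_{r-1}\ge\Psi(V_{r-1})\ge\Psi(V_n/2)$.

The second assertion is clear if $m_n$ is eventually constant. Otherwise $m_{n_0}<\Psi(V_{n_0})$ for some $n_0\ge j$. By induction, $m_n<2\Psi(V_{n-1})$ for all $n>n_0$. For such $n$,
$$
\frac1{m_n}=\frac{V_n-V_{n-1}}{m_n^2}\ge\frac14\int_{V_{n-1}}^{V_n}\frac{dv}{\Psi(v)^2}.\qedhere
$$
\end{proof}

Choose $N>j$ with $\sum_{n=j+1}^N1/m_n\ge1$.

We use the existence of expanders (cf. \cite{HLW}). There are constants $d$ and $0<h\le1$ such that for every $m$ some loopless graph on $m$ vertices has degrees at most $d$, and has at least $h\min\{\#F,m-\#F\}$ edges leaving each set $F$ of vertices.

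Let $\G_j$ be the following graph. Its vertices form layers indexed by $n\in{\mathbb Z}$, and layer $n$ is such an expander on $m_{|n|}$ vertices. For $n\ge0$, join layers $n$ and $n+1$ by $m_{n+1}$ edges, one at each vertex of layer $n+1$ and $m_{n+1}/m_n$ at each vertex of layer $n$. Join the negative layers symmetrically. Let $\G_j'$ be the finite graph obtained by keeping the layers $|n|\le N$ and identifying layer $N$ with layer $-N$. Let $\G_\infty$ be defined like $\G_j$, with $m_n=2^n$ for all $n$. We make the same choices in all three graphs on the layers $|n|\le j$. All degrees are at most $d+4$.

For a finite set $F$ of vertices, let $\partial F$ be the set of edges leaving $F$, and put $\mu=\min\{\#F,\#F^c\}$.

\begin{lemma}\label{lm:graph}
Suppose $\mu\ge1$. Then $\#\partial F\ge\frac h{32}\min\{\mu,\Psi(\mu/8)\}$ in $\G_j$ and $\G_j'$, and $\#\partial F\ge\frac h{32}\mu$ in $\G_\infty$.
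\end{lemma}

\begin{proof}
Let $x_n$ be the proportion of layer $n$ which lies in $F$, and call the layer {\it full} if $x_n>1/2$. In $\G_j'$ we may assume that layer $N$ is not full, by passing to $F^c$. By expansion, the layers which are not full contain at most $h^{-1}\#\partial F$ vertices of $F$ in total. This settles the case where no layer is full.

Otherwise, take a full layer $n$ with $|n|$ maximal, say $n\ge0$. Then
$$
\#F\le2V_n+h^{-1}\#\partial F.
$$
Counting the edges between layers $n$ and $n+1$, and those inside layer $n+1$, we also get
$$
\#\partial F\ge(x_n-x_{n+1})m_{n+1}+hx_{n+1}m_{n+1}\ge hm_n/2.
$$
If $\#F\ge4V_n$, then the first inequality gives $\#\partial F\ge h\#F/2$. If $\#F<4V_n$, then Lemma \ref{lm:sequence} gives $m_n\ge\#F/16$ or $m_n\ge\Psi(\#F/8)$, and we use the second inequality. In $\G_\infty$ we always have $V_n\le4m_n$.
\end{proof}

For each $1\le r\le d+4$, fix a compact surface of genus one and curvature $-1$, bounded by $r$ geodesics of length $1$, with a marked point on each geodesic. We call these surfaces {\it blocks}. Replace each vertex of degree $r$ by a copy of the $r$-th block, and glue along the edges, matching the marked points. From $\G_\infty$ we obtain a complete surface $M$. From $\G_j$ or $\G_j'$ we obtain a complete surface $M_j$, which is noncompact or compact respectively. The layers $|n|<j$ can be glued in the same way in $M_j$ and in $M$, so $M_j\to M$.

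We transfer Lemma \ref{lm:graph} to these surfaces by the usual discretization argument (compare \cite{Kanai}). Let $Y$ be a block, or two blocks glued along one geodesic. There are finitely many such $Y$, up to isometry. Each satisfies a relative isoperimetric inequality
\begin{equation}\label{eq:relative}
\min\{|\Omega\cap Y|,|Y\setminus\Omega|\}\le{\rm const.}\min\{\ell_Y,\ell_Y^2\},
\end{equation}
where $\ell_Y$ is the length of $\partial\Omega$ in the interior of $Y$. Given a regular set $\Omega$, let $F$ be the set of blocks of which $\Omega$ covers more than half. Apply \eqref{eq:relative} to each block, and to the pair of blocks at each edge of $\partial F$. Summing, we obtain
\begin{equation}\label{eq:transfer}
v(\Omega)\le C(\mu+|\partial\Omega|),\qquad\#\partial F\le C|\partial\Omega|,
\end{equation}
where $C\ge1$ depends only on the blocks.

Now specify $\Psi(t)=\Phi(16Ct)$. Let $v=v(\Omega)\ge1$. By \eqref{eq:transfer}, either $|\partial\Omega|\ge v/2C$ or $\mu\ge v/2C$. In the second case $\Psi(\mu/8)\ge\Phi(v)$, and we apply Lemma \ref{lm:graph}. In both cases
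$$
|\partial\Omega|\ge{\rm const.}\min\{v,\Phi(v)\}
$$
on $M_j$. This is \eqref{eq:isoper}, because $\Phi(v)=O(v)$. For $v\le1$ there are again two cases. If $\mu\ge1$, then $|\partial\Omega|\ge1/C$. If $\mu=0$, then summing \eqref{eq:relative} over the blocks gives $v\le{\rm const.}|\partial\Omega|^2$. So $|\partial\Omega|\ge{\rm const.}\sqrt v$.

It remains to show that the kernels do not converge. Lemma \ref{lm:graph} and \eqref{eq:transfer} give $I_\infty(M)>0$. By Cheeger's inequality \cite{Cheeger}, $\capa_M(A)\ge\frac14I_\infty(M)^2|A|$. Let $A_r\subset M$ consist of the layers $2\le n\le r$, and $B_r$ of the layers $-r\le n\le-1$. Their capacities tend to infinity with $r$.

Let $j>r$. Put $a_n=0$ for $n\le0$ and for $n\ge N$, and $a_n=1$ for $1\le n\le j$. For $j\le n<N$, let $a_n-a_{n+1}$ be proportional to $1/m_{n+1}$. Define a compactly supported Lipschitz function on $M_j$ by giving it the value $a_n$ on layer $n$ and interpolating linearly across collars of fixed width about the gluing geodesics. It shows that
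\begin{align*}
\capa_{M_j}(A_r,B_r)&\le{\rm const.}\sum_{n=0}^{N-1}m_{n+1}(a_{n+1}-a_n)^2\\
&={\rm const.}\Big(2+\Big(\sum_{n=j+1}^N\frac1{m_n}\Big)^{-1}\Big).
\end{align*}
This is bounded independently of $r$ and $j$. Thus condition (4) of Theorem \ref{th:criterion} fails, and $K_{M_j}\nrightarrow K_M$.

\section{Conformal metrics and linear isoperimetric inequalities}

We prepare two tools for Theorem \ref{th:converse}. The first supplies the metric on $M$, together with approximations of finite area. Its proof uses a supersolution which dominates the minimal one at infinity, an idea from \cite{Ancona} and \cite{DFP}.

\begin{proposition}\label{prop:model}
There are a smooth function $\rho>0$ on $M$ such that $\rho^2ds^2$ is complete, and a constant $C_0$, with the following property. For each compact set $E'\subset M$ there is a smooth function $\tau>0$ on $M$ such that $\tau=\rho$ on $E'$, $\int_M\tau^2<\infty$, and
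\begin{equation}\label{eq:model}
\inf_{c\in\R}\int_M|f-c|\,\tau^2\le C_0\int_M\tau\,|df|,\qquad\forall\,f\in C_0^\infty(M).
\end{equation}
\end{proposition}

\begin{proof}
Fix $0\le\beta\in C_0^\infty(M)$, not identically zero, and put $L=-\Delta+\beta$. Exhaust $M$ by connected regular sets $U_i$ which contain $\supp\beta$ in their interiors. The form $D(u)+\int\beta u^2$ controls the $L^2$ norm of $u$ on each compact set. Hence, for $0\le\gamma\in C_0^\infty(M)$, the solutions of $Lu=\gamma$ on $U_i$ with zero boundary values increase and converge in $C^\infty_{\rm loc}$. Their limit $G\gamma\ge0$ satisfies $LG\gamma=\gamma$ and $D(G\gamma)<\infty$.

For $\gamma=\beta$, denote these solutions by $w_i$, extended by zero, and their limit by $w$. By the maximum principle, $0<w\le1$, and either $w<1$ everywhere or $w\equiv1$.

Take $\delta_i\to0$ with $0<\delta_i<\min_{\supp\beta}w_i$. Let $\Theta_i$ be a smooth convex function which vanishes on $(-\infty,\delta_i/2]$ and has derivative $1$ on $[\delta_i,\infty)$. Put
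$$
s_i=w-\Theta_i(w_i).
$$
Then $s_i$ is smooth, $s_i\ge w-w_i\ge0$, and $s_i=w$ outside $U_i$. Since $\Theta_i'(w_i)=1$ on $\supp\beta$,
$$
Ls_i\ge\beta(1-w)-\beta(1-w_i)+\beta(w-w_i)=0.
$$
On a fixed compact set and for large $i$, the function $s_i$ differs from $w-w_i$ by a constant in $[0,\delta_i]$. Thus $s_i\to0$ in $C^\infty_{\rm loc}$. Passing to a subsequence, we may assume that $\sum s_i$ converges in $C^\infty_{\rm loc}$.

Let $\{\gamma_n\}$ be a smooth partition of unity with compact supports, and put $s_0=\sum_nc_nG\gamma_n$, where $c_n>0$ decreases fast enough. Then $s_0$ is smooth and positive, $Ls_0>0$, and $D(s_0)$ and $\int Ls_0$ are finite. Put $s=\sum_{i\ge0}s_i$.

For a smooth function $u>0$, write
$$
W[u]=|d\log u|^2+\frac{Lu}u=\beta-\Delta\log u.
$$
Define $\rho>0$ and $\rho_k>0$ by
$$
\rho^2=W[w]+W[s],\qquad\rho_k^2=W\Big[w+\frac1k\Big]+W\Big[\sum_{i=0}^ks_i+\frac1k\Big].
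$$
Then $\rho_k\to\rho$ locally uniformly. The two arguments of $W$ in $\rho_k^2$ are at least $1/k$, have finite Dirichlet integrals, and have nonnegative integrable images under $L$. Hence $\int\rho_k^2<\infty$. Since $s\ge nw$ outside $U_n$, the function $\log(s/w)$ tends to infinity at infinity. As $|d\log(s/w)|\le\sqrt2\rho$, the metric $\rho^2ds^2$ is complete.

We have $\rho_k^2=2\beta-\Delta\psi_k$ for a function $\psi_k$ with $|d\psi_k|\le\sqrt2\rho_k$. Integration by parts gives
\begin{equation}\label{eq:sink}
\int|f|\rho_k^2\le\sqrt2\int\rho_k|df|+2\int\beta|f|
\end{equation}
for all compactly supported Lipschitz functions $f$. We claim that \eqref{eq:model} holds for $\rho_k$, with a constant independent of $k$.

Suppose first that $w<1$. Then $-\Delta w=\beta(1-w)\ge{\rm const.}\,\beta$, and $|dw|\le2\rho_k$. So $\int\beta|f|\le{\rm const.}\int\rho_k|df|$, and the claim holds with $c=0$.

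Suppose next that $w\equiv1$. Then $D(w_i)=\int\beta w_i(1-w_i)\to0$, so $\int\rho_k|dw_i|\to0$. Apply \eqref{eq:sink} to $w_i(f-c)$ and let $i\to\infty$. We see that \eqref{eq:sink} holds for $f-c$. Take $c$ to be the mean of $f$ over $U_1$. The $\rho_k$ have a common positive lower bound on $U_1$, so the Poincar\'e inequality gives $\int\beta|f-c|\le{\rm const.}\int\rho_k|df|$. The claim follows.

Finally, take $0\le\zeta\le1$ in $C_0^\infty(M)$ with $\zeta=1$ on $E'$, and put $\tau=\zeta\rho+(1-\zeta)\rho_k$. For large $k$ we have $\rho_k/2\le\tau\le2\rho_k$, which completes the proof.
\end{proof}

The second tool removes an additive error from a linear isoperimetric inequality. It is a conformal version of the pruning of expander graphs (compare \cite{SW}). We use a standard fact (cf. \cite{Ritore}): on a compact surface $X$, the least perimeter of a set of area $v$ is continuous in $v\in[0,|X|]$, and it is attained by a regular set.

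\begin{proposition}\label{prop:prune}
Given positive numbers $C_1,C_2,\ell_0,a_0$, there is $\eps>0$ with the following property. Let $X$ be a compact Riemannian surface and $E\subset X$ a connected regular set with $|E|\ge a_0$. Suppose that
\begin{enumerate}
\item every smooth simple closed curve of length $\ell\le\ell_0$ which meets $E$ bounds a disc of area at most $C_2\ell^2$;
\item $v(\Omega)\le C_1|\partial\Omega|+\eps$ for all regular sets $\Omega\subset X$.
\end{enumerate}
Then $X$ has a conformal metric which agrees with the given one on $E$ and has $I_\infty\ge1/(2C_1+1)$.
\end{proposition}

\begin{proof}
Let $Z$ minimize
$$
{\mathcal F}(\Omega)=|\partial\Omega|-\frac{|\Omega|}{2C_1}
$$
among regular sets, possibly empty, with $|\Omega|\le|X|/2$. Since ${\mathcal F}(Z)\le0$, condition (2) gives
$$
|Z|\le2\eps,\qquad C_1|\partial Z|\le\eps.
$$

We claim that $Z\cap E=\emptyset$ if $\eps$ is small. Suppose that a component $\gamma$ of $\partial Z$, of length $\ell$, meets $E$. By (1) it bounds a disc of area at most $C_2\ell^2$. The symmetric difference of $Z$ and this disc defines a regular set $Z'$ with boundary $\partial Z\setminus\gamma$. For small $\eps$ we have $|Z'|\le|X|/2$ and
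$$
{\mathcal F}(Z')\le{\mathcal F}(Z)-\ell+\frac{C_2\ell^2}{2C_1}<{\mathcal F}(Z),
$$
a contradiction. So $\partial Z$ misses $E$. As $E$ is connected and $|E|>|Z|$, the claim follows.

Let $X'$ be the closure of $X\setminus Z$. Consider a regular set $\Omega$ whose boundary is transversal to $\partial Z$. Passing to the complement, we may assume that $a:=|\Omega\cap X'|\le|X'|/2$. We show that
\begin{equation}\label{eq:pruned}
a\le2C_1\ell',\qquad\text{where }\ell'=|\partial\Omega\cap X'|.
\end{equation}
The set $Z\cup\Omega$ has area $|Z|+a$ and perimeter at most $|\partial Z|+\ell'$. By rounding its corners, we may treat it as a regular set. If its area is less than $|X|/2$, then \eqref{eq:pruned} follows from ${\mathcal F}(Z)\le{\mathcal F}(Z\cup\Omega)$. Otherwise
$$
v(Z\cup\Omega)=|X'|-a\ge a\ge|X|/2-2\eps\ge4\eps
$$
for small $\eps$. Then (2) gives $a\le C_1\ell'+2\eps\le C_1\ell'+a/2$, which is again \eqref{eq:pruned}.

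It remains to shrink $Z$. For $0<\eta<1$, choose a smooth function $\theta$ with $\eta\le\theta\le1$, $\theta=1$ on $X'$, and $\int_Z\theta^4\le\eta^4|X|$. Denote by $|\cdot|_\theta$ lengths and areas for the metric multiplied by $\theta^2$. For $\Omega$ as above, $|X\setminus\Omega|\ge|X'|/2\ge|X|/4$, so $|\Omega|\le4v(\Omega)$. Since $I_2(X)>0$,
$$
\int_{\Omega\cap Z}\theta^2\le\eta^2|X|^{1/2}|\Omega|^{1/2}\le\frac{2\eta^2|X|^{1/2}}{I_2(X)}|\partial\Omega|\le\frac{2\eta|X|^{1/2}}{I_2(X)}|\partial\Omega|_\theta.
$$
Fix $\eta$ so small that the last coefficient is at most $1$. Together with \eqref{eq:pruned}, this gives $|\Omega|_\theta\le(2C_1+1)|\partial\Omega|_\theta$. Every regular set can be approximated by sets with transversal boundary, so the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{th:converse}}

The ``if'' part follows from Corollary \ref{cor:nu} and the conformal invariance of the kernel. Suppose now that $K_{M_j}\to K_M$. Let $\rho$ and $C_0$ be as in Proposition \ref{prop:model}, and put $C_1=4C_0+6$.

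\begin{lemma}\label{lm:approx}
Let $E'\subset M$ be compact and $\eps>0$. For all large $j$ there is a smooth function $\sigma>0$ on $M_j$, equal to $\rho$ on $E'$, such that the metric $\sigma^2ds_j^2$ satisfies
$$
v(\Omega)\le C_1|\partial\Omega|+4\eps\quad\text{for all regular sets }\Omega\subset M_j.
$$
\end{lemma}

\begin{proof}
Take $\tau$ from Proposition \ref{prop:model}, and a compact neighborhood $E''$ of $E'$. Choose a connected regular set $S\subset M$ which contains $E''$ in its interior and satisfies $\int_{M\setminus S}\tau^2dA<\eps$. Put
$$
[f]=\inf_{c\in\R}\int_S|f-c|\,\tau^2dA.
$$

{\it Step 1. Reduction to finitely many functionals.} By the theorems of Poincar\'e and Rellich, the set of $f\in C^\infty(S)$ with $\int_S\tau|df|\,dA\le1$ is totally bounded for the seminorm $[\,\cdot\,]$. Let $f_1,\dots,f_N$ be a $\frac12$-net in it. By the Hahn-Banach theorem, there are linear functionals $\ell_i$ on $L^1(S)$ with $|\ell_i(f)|\le[f]$ and $\ell_i(f_i)=[f_i]$. If $[f-f_i]\le\frac12$, then $[f]\le\ell_i(f)+1$. By homogeneity,
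\begin{equation}\label{eq:net}
[f]\le\max_i\ell_i(f)+\int_S\tau|df|\,dA,\qquad\forall\,f\in C^\infty(S).
\end{equation}

By \eqref{eq:model}, $|\ell_i(f)|\le C_0\int_M\tau|df|\,dA$ for $f\in C_0^\infty(M)$. A second application of the Hahn-Banach theorem gives measurable $1$-forms $\xi_i$ on $M$ with
\begin{equation}\label{eq:flow}
|\xi_i|\le C_0\tau,\qquad\ell_i(f)=\int_Mdf\wedge\xi_i
\end{equation}
for $f\in C_0^\infty(M)$. Since $\xi_i\in L^2(M)$ and $\ell_i$ annihilates constants, the identity extends to all $f\in\DD(M)$.

{\it Step 2. Transfer to $M_j$.} Let $\delta>0$ be small. Choose $0\le\chi\le1$ in $C_0^\infty(M)$, with $\chi=1$ on $S$ and $\|(1-\chi)\xi_i\|\le\delta/2$ for all $i$. Applying \eqref{eq:flow} to $\chi f$, we get
$$
R_i(f):=\ell_i(f)-\int\chi\,df\wedge\xi_i=\int f\,d\chi\wedge\xi_i
$$
for all $f\in W^{1,2}_{\rm loc}(M)$. For large $j$, this also makes sense for functions on $M_j$. The functional $R_i$ annihilates constants. For $f\in\DD(M)$, \eqref{eq:flow} gives
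$$
|R_i(f)|=\Big|\int(1-\chi)\,df\wedge\xi_i\Big|\le\frac\delta2D(f)^{1/2}.
$$
It follows that, for all large $j$,
\begin{equation}\label{eq:small}
|R_i(f)|\le\delta D_j(f)^{1/2},\qquad\forall\,f\in C^\infty(M_j).
\end{equation}
Indeed, otherwise there would be a limit function $f$ with $D(f)\le1$ and $|R_i(f)|\ge\delta$. But $f\in\DD(M)$ by Proposition \ref{prop:key}. This is the only place where convergence of the kernels is used.

By \eqref{eq:small} and the Riesz theorem, $R_i(f)=(df,dy_i)_j$ for some $y_i\in W^{1,2}(M_j)$ with $\|dy_i\|_j\le\delta$. The function $y_i$ solves a Poisson equation with the bounded source $d\chi\wedge\xi_i$. So it is $C^1$ on $M_j$ and harmonic in the interior of $S$. Interior estimates give $|dy_i|_j\le{\rm const.}\,\delta$ on $E''$, with a constant independent of $\delta$ and of large $j$. We take $\delta$ so small that $N\delta^2\le\eps$ and $|dy_i|_j\le\tau$ on $E''$.

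{\it Step 3. The metric.} The function
$$
\sigma_0=\max\{\chi\tau,|dy_1|_j,\dots,|dy_N|_j\}
$$
is continuous on $M_j$ and equals $\tau$ on $E''$. Choose a smooth positive function $\sigma\ge\sigma_0$, with $\sigma=\tau=\rho$ on $E'$ and $\int(\sigma^2-\sigma_0^2)\,dA_j\le\eps$. For large $j$, we have $dA_j\le2\,dA$ and $|df|\,dA\le2|df|_j\,dA_j$ on $\supp\chi$. Hence $\sigma^2-{\bf 1}_S\tau^2$ is nonnegative, and
\begin{equation}\label{eq:extra}
\int_{M_j}(\sigma^2-{\bf 1}_S\tau^2)\,dA_j\le\eps+2\eps+N\delta^2\le4\eps.
\end{equation}
For $f\in C^\infty(M_j)$,
$$
\ell_i(f)=\int\chi\,df\wedge\xi_i+(df,dy_i)_j\le(2C_0+1)\int_{M_j}\sigma|df|_j\,dA_j.
$$
Thus \eqref{eq:net} gives $[f]\le(2C_0+3)\int\sigma|df|_j\,dA_j$. If $0\le f\le1$, then the infimum defining $[f]$ is attained at some $c\in[0,1]$. By \eqref{eq:extra},
$$
\inf_c\int_{M_j}|f-c|\,\sigma^2dA_j\le2[f]+4\eps\le C_1\int_{M_j}\sigma|df|_j\,dA_j+4\eps.
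$$
Now let $f$ approximate the characteristic function of $\Omega$.
\end{proof}

To finish the proof, let $E\subset M$ be a connected regular set and $E'$ a compact neighborhood of $E$. On $E'$, the metrics of Lemma \ref{lm:approx} equal $\rho^2ds_j^2$, and these converge to $\rho^2ds^2$. A sufficiently short curve which meets $E$ stays in a coordinate disc in $E'$, where these metrics are uniformly comparable with the Euclidean one. So condition (1) of Proposition \ref{prop:prune} holds for large $j$, with $C_2,\ell_0,a_0$ depending only on $E,E'$ and $\rho^2ds^2$. Choose $\eps$ in Lemma \ref{lm:approx} small enough for these constants. Then, for all large $j$, the surface $M_j$ has a conformal metric which equals $\rho^2ds_j^2$ on $E$ and has $I_\infty\ge1/(2C_1+1)$.

The constant $C_1$ does not depend on $E$. Apply the above to an exhaustion $\{E_k\}$ of $M$, and let $j_1<j_2<\cdots$ be corresponding thresholds for $j$. Let $d\tilde s_j^2$ be the metric associated with $E_k$ when $j_k\le j<j_{k+1}$, and put $d\tilde s_j^2=ds_j^2$ for $j<j_1$. These metrics converge to $d\tilde s^2=\rho^2ds^2$, and their Cheeger constants have a positive lower bound. This proves Theorem \ref{th:converse}.

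\section{Concluding remarks}

1. The class $O_{HD}$ contains all parabolic surfaces, in particular all complete surfaces with at most quadratic area growth (see \cite{Grigoryan}). Since $I_2\le2\sqrt\pi$ on every surface, condition (iii) bounds the areas $|M_j|$. It therefore forces $M$ to be parabolic, and then convergence is automatic.

The class $O_{HD}$ also contains every ${\mathbb Z}^m$ covering of a compact surface. Indeed, such a covering has no nonconstant bounded harmonic function \cite{LyonsSullivan}, and this implies that it lies in $O_{HD}$ (cf. \cite{AhlforsSario}, Chapter IV). In \cite{Chen}, \S10, a particular sequence is treated for $m=1$, and an extension to all $m$ is suggested. Theorem \ref{th:OHD} covers every $m$ and every sequence.

\medskip

2. Proposition \ref{prop:key} also gives the spectral conditions of \cite{Chen}. Let $\lambda_1(M_j)$ be the bottom of the spectrum, or the first positive eigenvalue if $M_j$ is compact. Suppose that $\phi_j$ is uniformly bi-Lipschitz, as a map of Riemannian metrics, on balls $B_{R_j}(p)\subset\Omega_j$, where $R_j\to\infty$ and $\inf_j\lambda_1(M_j)R_j^2>0$. Let $u$ be a limit of $u_j\in\DD(M_j)$. There are constants $c_j$ with $\lambda_1(M_j)\int(u_j-c_j)^2\le D_j(u_j)$. Take a cut-off function $\chi$ equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. The functions
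$$
\chi(\dist(p,\cdot)/R_j)\,(u_j-c_j)\in\DD(M)
$$
have bounded Dirichlet integrals, and their differentials converge weakly to $du$. Hence $u\in\DD(M)$ and $K_{M_j}\to K_M$. This contains Theorem 1.2 of \cite{Chen}, where $\phi_j$ is an isometry on the balls.

If $\inf_j\lambda_1(M_j)>0$, then the hypothesis holds with $R_j\to\infty$ slowly. By Cheeger's inequality, Theorem \ref{th:converse} therefore remains true with $\lambda_1$ in place of $I_\infty$.

\medskip

3. For noncompact $M_j$ there is a simply connected counterexample at $\nu=2$. Give the plane the metric $dr^2+\psi_j(r)^2d\vartheta^2$, where $\psi_j$ is smooth and convex, equals $\sinh r$ for $r\le j$, and is affine for $r\ge j+1$. These are Cartan-Hadamard surfaces, so $I_2(M_j)=2\sqrt\pi$, the largest possible value. They are conformally equivalent to ${\mathbb C}$, so $K_{M_j}=0$. Their limit is the hyperbolic plane, whose kernel does not vanish.

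\medskip

4. Problem 2 of \cite{Chen} concerns level surfaces $\{f_j=0\}$ and $M=\{f=0\}$ in $\R^3$. Suppose that $0$ is a regular value of each function, that $M$ is connected and noncompact, and that $f_j\to f$ in $C^\infty_{\rm loc}$. Then the components $M_j$ of $\{f_j=0\}$ which pass near a fixed point of $M$ converge to $M$ in the sense of Cheeger-Gromov, so Theorem \ref{th:criterion} applies. If $f$ is a polynomial, then $M$ has at most quadratic area growth by Crofton's formula, and $K_{M_j}\to K_M$ always holds. We do not treat the case where $f_j\to f$ only locally uniformly.

\end{document}
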